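\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\var}{var}
\newcommand{\varb}{\overline{\operatorname{var}}}

\title{The amplituhedron fails to be a positive geometry\\ for $m=3$ and for every $m\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koefler, Pavlov and Sinn recently proved that the generic $m=2$ amplituhedron is a positive geometry. We show that the same statement is false for $m=3$ and for every $m\geq5$. Hence the conjecture of Arkani-Hamed, Bai and Lam can hold only for $m\in\{1,2,4\}$. The obstruction is a face whose Zariski closure carries a holomorphic top form, and can even be of general type.
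\end{abstract}

\section{Introduction}

The \emph{amplituhedron} $\A_{n,k,m}(Z)$ of Arkani-Hamed and Trnka \cite{AT} is the image of the totally non-negative Grassmannian in $\Gr(k,k+m)$ under the map given by a positive matrix $Z$. Its use in physics rests on a differential form that should be determined by its boundary alone. Arkani-Hamed, Bai and Lam axiomatized this property in the notion of a \emph{positive geometry}, and conjectured that amplituhedra have it \cite[Conjecture 6.3]{ABL}. Koefler, Pavlov and Sinn \cite{KPS} have now proved this for $m=2$, all $n$ and $k$, and generic $Z$.

\medskip

In this article we ask how far in $m$ their theorem can be extended, and we show that it fails for every $m$ other than $1$, $2$ and $4$. The Zariski closure of a face of a positive geometry has geometric genus zero, since otherwise its canonical form would not be unique. We construct faces that violate this condition. They arise by imposing one condition on each of many disjoint sets of rows of $Z$, and the following adjunction criterion detects their genus. The terminology is explained in Sections \ref{sec:prelim} and \ref{sec:criterion}.

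\begin{mainthm}\label{thm:A}
Let $I_1,\dots,I_N\subset[n]$ be disjoint sets of the same size. Let $\Gamma$ be a resolution of an irreducible closed subvariety of $\Gr(r,|I_1|)$. For generic $Z$, let $X_Z\subset\Gr(k,k+m)\times\Gamma^N$ be the variety of tuples $(Y,U_1,\dots,U_N)$ with $U_sZ\subset Y$, where $U_s$ is viewed in $\C^{I_s}$. Suppose that a component $X$ of $X_Z$ maps onto a face stratum $V$ of $\A_{n,k,m}(Z)$ of positive dimension. Suppose also that, at some point of $V$, the relations supported on each $I_s$ form a space of dimension $r$. Then $X\to V$ is a resolution, and
\begin{equation}\label{eq:K}
K_X=(rN-k-m)H+\sum_{s=1}^N(K_\Gamma+m\eta)_s ,
\end{equation}
where $H$ and $\eta$ are the Pl\"ucker classes on $\Gr(k,k+m)$ and on $\Gamma$. If $K_X$ has a non-zero section, then $\A_{n,k,m}(Z)$ is not a positive geometry.
\end{mainthm}

The literature contains the following positive results; see the introduction of \cite{KPS}.
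\begin{itemize}
\item $k=1$ or $m=1$: the amplituhedron is polyhedral \cite{ABL,KW}.
\item $n=k+m$: it is the totally non-negative Grassmannian \cite{Lam24}.
\item $m=2$: this is \cite{RST} for $k=2$, and \cite{KPS} in general. The latter combines the face stratification of \cite{Lam25} with the Hodge theory of \cite{BD}.
\end{itemize}
For $m=4$ the amplituhedron is known to be tiled by BCFW cells \cite{ELT} and to be a ball \cite{Lam26}. On the negative side, loop amplituhedra have residues other than $\pm1$ \cite{DHS}, and for $m=6$ the algebraic boundary has non-linear components; see \cite[Section 6]{MP}. The closest result to ours is \cite{KPSgenus}, which finds positive genus in intersections of boundary divisors for $m=2$ and $m=4$. Those strata are residual rather than faces, so they do not contradict the conjecture.

\medskip

Our main task is therefore to place such a stratum on the amplituhedron itself. We control the boundary by sign variation, following the approach of Karp and Williams \cite{KW}. For odd $m$ we find reflex corners of codimension two, and we nest $k-1$ of them. For even $m$ we show that the branch divisor of a positroid cell of degree two bounds the amplituhedron, and we make $k/3$ of these divisors meet in a corner. Degrees of positroid cells were computed by Lam \cite{Lam16}, and their branch divisors are the Hurwitz--Lam loci of \cite{PS,LLZ}.

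\begin{mainthm}\label{thm:B}
Let $m\notin\{1,2,4\}$. In each of the following cases, $\A_{n,k,m}(Z)$ has a face stratum of positive geometric genus, so $(\Gr(k,k+m),\A_{n,k,m}(Z))$ is not a positive geometry.
\begin{enumerate}
\item $m\geq6$ is even, $k\geq3\lceil m/3\rceil$, $n-k\geq(m+3)\lceil m/3\rceil$, and $Z$ is a generic positive matrix.
\item $m\geq3$ is odd, $k\geq m^2+m+1$, $n-k\geq(m+1)(m^2+m+1)$, and $Z$ lies in a certain non-empty Euclidean open set of positive matrices.
\end{enumerate}
If $k$ and $n-k$ are large enough in terms of $m$, the face stratum can be taken to be of general type.
\end{mainthm}

For example, $\A_{24,6,6}$ and $\A_{65,13,3}$ give counterexamples. A non-empty Euclidean open set is Zariski dense, so in both cases the conjecture fails even when it is restricted to generic $Z$. Together with the results listed above, this decides the conjecture for every value of $m$ except $m=4$, which we do not treat.

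Section \ref{sec:prelim} fixes definitions and recalls sign variation. In Section \ref{sec:criterion} we prove Theorem \ref{thm:A} and explain how to recognize faces. Sections \ref{sec:odd} and \ref{sec:even} construct the faces for odd and even $m$, and Section \ref{sec:last} deduces Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

A subspace of $\R^n$ is \emph{totally non-negative}, respectively \emph{totally positive}, if it is the row space of a full rank matrix whose maximal minors are non-negative, respectively positive. An $n\times(k+m)$ matrix $Z$ is \emph{positive} if its maximal minors are positive. \emph{Generic} means outside a proper Zariski closed set. We write $[n]=\{1,\dots,n\}$ and $\ker Z=\{c\in\R^n\mid cZ=0\}$.

\begin{definition}[Amplituhedron]
For positive $Z$, the set $\A=\A_{n,k,m}(Z)\subset\Gr(k,k+m)$ consists of the planes $Y=CZ$, where $C\subset\R^n$ is a totally non-negative $k$-plane. We call $C$ a \emph{lift} of $Y$.
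\end{definition}

For $Y\in\Gr(k,k+m)$, let $z_1,\dots,z_n$ be the images of the rows of $Z$ in $Q=\R^{k+m}/Y$. A \emph{relation} at $Y$ is a vector $c$ with $\sum c_jz_j=0$, and we use the same word over $\C$. Thus $Y\in\A$ if and only if the relations contain a totally non-negative $k$-plane. We identify $v\in Q^*$ with the vector $(v(z_j))_j$. This vector lies in the column space of $Z$ and is orthogonal to every relation.

\begin{definition}[Faces]
Let $V$ be an irreducible real projective variety, and let $S\subset V(\R)$ be a semi-algebraic set that is the closure of its interior. For a component $V'$ of the Zariski closure of $\partial S$, the \emph{facet} of $S$ on $V'$ is the closure of the interior of $V'\cap\partial S$ in $V'(\R)$. \emph{Faces} are obtained by taking facets repeatedly. Their Zariski closures are the \emph{face strata}.
\end{definition}

\begin{definition}[Positive geometries {\cite{ABL,KPS}}]
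The pair $(V,S)$, with oriented interior, is a \emph{positive geometry} if every facet is a positive geometry and there is a unique rational top form on $V$ with the following properties. It has simple poles along the Zariski closures of the facets, it has no other poles, and its residues are the forms of the facets. The form of a point is $\pm1$.
\end{definition}

The \emph{geometric genus} $p_g(V)$ is the dimension of the space of holomorphic top forms on a resolution of $V$. Adding such a form changes neither poles nor residues. Since faces of positive geometries are positive geometries, uniqueness gives the following well-known obstruction.

\begin{lemma}\label{lem:pg}
Every face stratum $V$ of positive dimension of a positive geometry has $p_g(V)=0$.
\end{lemma}

For a real vector $c$, let $\var(c)$ be the number of its sign changes, ignoring zeros. Let $\varb(c)$ be the largest number of sign changes obtainable by assigning signs to the zeros.

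\begin{theorem}[Gantmakher--Krein; see {\cite[Section 3]{KW}}]\label{thm:GK}
Let $C\subset\R^n$ have dimension $r$.
\begin{enumerate}
\item $C$ is totally non-negative $\iff\var\leq r-1$ on $C\setminus0\iff\varb\geq r$ on $C^\perp\setminus0$.
\item $C$ is totally positive $\iff\varb\leq r-1$ on $C\setminus0\iff\var\geq r$ on $C^\perp\setminus0$.
\end{enumerate}
\end{theorem}

In particular,
\begin{equation}\label{eq:var}
\var\geq k+m\ \text{ on }\ker Z\setminus0,\qquad \varb\leq k+m-1\ \text{ on }Q^*\setminus0 .
\end{equation}
We will often insert $r$ consecutive entries into a non-zero vector, with $r$ even or with the insertion at an end. This raises $\var$ by at most $r$. If the new entries are zeros, it raises $\varb$ by exactly $r$.

\begin{lemma}\label{lem:support}
Let $T\subset[n]$ have at most $m$ elements, and be either a final interval or a disjoint union of intervals of even length. If $C$ is a lift of $Y$, then every relation at $Y$ supported on $T$ lies in $C$.
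\end{lemma}
\begin{proof}
For such a relation $c$ there is $c'\in C$ with $c'-c\in\ker Z$. Since $\var(c'-c)\leq k-1+m$, we get $c=c'$ from \eqref{eq:var}.
\end{proof}

\section{A criterion for faces of positive genus}\label{sec:criterion}

\subsection{Adjunction}

We use the notation of Theorem \ref{thm:A}. Let $\mathcal X$ be the variety of tuples $(Z,Y,U_1,\dots,U_N)$ with $U_sZ\subset Y$, where $Z$ is now an arbitrary complex matrix. Since the $I_s$ are disjoint, these are $Nrm$ independent linear conditions on $Z$. Hence $\mathcal X$ is a vector bundle over $\Gr(k,k+m)\times\Gamma^N$, so it is smooth and irreducible.

\begin{lemma}\label{lem:generic}
Fix a dense Zariski open set $\mathcal X^\circ\subset\mathcal X$. For generic $Z$, the scheme $X_Z$ is empty or smooth of pure dimension $km-N(rm-\dim\Gamma)$, and each of its components meets $\mathcal X^\circ$.
\end{lemma}
\begin{proof}
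Apply generic smoothness to the projection of $\mathcal X$ to the space of matrices. The generic fibre of $\mathcal X\setminus\mathcal X^\circ$ has smaller dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:generic}, $X_Z$ is the transverse zero locus of a section of $\bigoplus_s\operatorname{Hom}(U_s,Q)$. This bundle has first Chern class $\sum_s(m\eta_s+rH)$, and the Grassmannian has canonical class $-(k+m)H$. Adjunction gives \eqref{eq:K}.

At a general $Y\in V$, the subspace $U_s$ must be the whole space of relations supported on $I_s$. By Lemma \ref{lem:generic}, a general point of $X$ lies over the locus where each copy of $\Gamma$ maps isomorphically to its image. Hence $X\to V$ is birational. The last claim follows from Lemma \ref{lem:pg}.
\end{proof}

\subsection{Recognizing faces}

The following observation will be used twice. Let $F$ be a face with stratum $V$. Let $F'\subset\partial F$ be semi-algebraic, of pure dimension $\dim V-1$, with irreducible Zariski closure $V'$. Then
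\begin{equation}\label{eq:facet}
\text{$V'$ is a face stratum, and the facet of $F$ on $V'$ contains $F'$.}
\end{equation}
Indeed, $\dim\partial F<\dim V$, and a dense subset of $F'$ is open in $V'(\R)$.

\begin{lemma}\label{lem:corner}
Assume that the functions below vanish at a point $Y_0$ and have independent differentials there. In both cases, the Zariski closure of the germ of their common zero set is a face stratum of $\A$.
\begin{enumerate}
\item The $f_s$ are Nash functions, and $\A=\{f_1\geq0,\dots,f_N\geq0\}$ near $Y_0$.
\item The $f_s,f_s'$ are regular functions, and $\A=\{\min(f_s,f_s')\leq0\text{ for all }s\in[N]\}$ near $Y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, let $V_j$ be the Zariski closure of the germ $\{f_1=\dots=f_j=0\}$, and let $S_j$ be the part of this germ in $\A$. Suppose that $S_j$ lies in a face with stratum $V_j$. The points of $S_{j+1}$ are limits of points of $V_j(\R)\setminus\A$, so they lie in the boundary of that face. Now apply \eqref{eq:facet} and induct.

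In the second case the varieties involved are smooth at $Y_0$, so we can compute facets in coordinates. The facet on $f_1=0$ is given by $f_1'\geq0$ and the conditions with $s\geq2$. Its facet on $f_1'=0$ is given by the conditions with $s\geq2$. Induction finishes the proof.
\end{proof}

The next lemma allows us to increase $k$ and $n$ together.

\begin{lemma}\label{lem:contract}
Let $k\geq2$, and let $Z'$ consist of the rows $Z_1,\dots,Z_{n-1}$ modulo $Z_n$. Then $Z'$ is positive in a suitable basis, and $\A_{n-1,k-1,m}(Z')$ is a face of $\A_{n,k,m}(Z)$. Every positive $Z'$ arises in this way.
\end{lemma}
\begin{proof}
The maximal minors of $Z'$ are those of $Z$ that use row $n$. Given $Z'$, the rows $(Z_j',t_j)$ and $(0,1)$ form a positive matrix if the $t_j>0$ increase fast enough.

For $1\leq j\leq m+1$, let $T_j$ consist of the last $j$ indices. Let $V_j$ be the Schubert variety of those $Y$ that have a non-zero relation on $T_j$. It has codimension $m+1-j$. By Lemma \ref{lem:support}, for $j\leq m$ the set $S_j=\A\cap V_j$ is the image of the totally non-negative part of the Schubert variety $\{C\mid C\cap\C^{T_j}\neq0\}$. This part is the closure of a Zariski dense cell \cite{Pos}, and the Schubert variety dominates $V_j$. Hence $S_j$ has pure dimension $\dim V_j$.

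We claim that $S_{j-1}\subset\partial S_j$. It suffices to check this at a general point $Y\in S_{j-1}$. For $j=m+1$, the function $\det(z_{n-m+1},\dots,z_n)/\det(z_1,\dots,z_m)$ has only one sign on $\A$ by the Cauchy--Binet formula, and it changes sign across $V_m$.

Let $j\leq m$. If a lift $C$ meets $\R^{T_j}$ in a line, then this line has no sign change. To see this, consider the minors of $C$ with one column in $T_j$. So the unique relation on $T_j$ at $Y$ is a vector $c\geq0$ supported on $T_{j-1}$. Perturb $Y$ so that this relation acquires a negative entry in position $n-j+1$. By Lemma \ref{lem:support}, the new point lies in $V_j\setminus\A$. This proves the claim.

By \eqref{eq:facet}, $S_{j-1}$ is a facet of $S_j$. Finally, $S_1$ is the image of the totally non-negative planes containing the last basis vector. The isomorphism $Y\mapsto Y/Z_n$ on $V_1$ identifies it with $\A_{n-1,k-1,m}(Z')$.
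\end{proof}

\section{Faces of the amplituhedron for odd $m$}\label{sec:odd}

In this section $m\geq3$ is odd, $k=N+1$ and $n\geq k(m+2)$. Choose disjoint intervals
\[
L_0<L_1<\dots<L_N<R_N<\dots<R_1<R_0,\qquad |L_a|=2,\quad |R_a|=m-1,
\]
such that each $L_a$ is followed by an unused index. Put $I_a=L_a\cup R_a$. For $a\geq1$, let $j_a$ be the unused index just before $L_a$.

We call a non-zero vector \emph{$a$-admissible} if it is non-negative on $L_a$ (and at $j_a$, if $a\geq1$), has weak sign $(-1)^{N-a}$ on $R_a$, and vanishes elsewhere. It is \emph{strictly} admissible if its support is $I_a$.

\begin{lemma}\label{lem:nested}
If $P_a$ is $a$-admissible for $0\leq a\leq N$, then the $P_a$ span a totally non-negative $k$-plane.
\end{lemma}
\begin{proof}
A non-zero maximal minor uses one column from the support of each row. Using a column of $R_a$ creates $N-a$ inversions, whose sign cancels that of the entry.
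\end{proof}

\subsection{Degenerating all the inner blocks}

\begin{lemma}\label{lem:exist}
For all $Z$ in a non-empty open set $\mathcal O$ of positive matrices, there is a point $Y$ with strictly admissible relations $P_0,\dots,P_N$ such that $(z_j)_{j\in I_a}$ spans $Q$ for $a=0$, and does not span $Q$ for any $a\geq1$.
\end{lemma}
\begin{proof}
Let $P_b$ have entries $1$ on $L_b$ and $(-1)^{N-b}t_b$ on $R_b$, where $t_b>0$. Let $Y$ be the span of the $P_bZ$. The vectors $(z_j)_{j\in I_a}$ fail to span $Q$ exactly when the determinant $\Delta_a$ of the vectors $Z_j$ $(j\in I_a)$ and $P_bZ$ $(b\neq a)$ vanishes. Both $L_a$ and $R_a$ have even length. Counting inversions therefore gives, up to a global sign,
\begin{equation}\label{eq:Delta}
\Delta_a=\sum_{B\subset\{0,\dots,N\}\setminus\{a\}}(-1)^{\#\{b\in B\,\mid\, b<a\}}\,D_{a,B}\prod_{b\in B}t_b .
\end{equation}
Here $D_{a,B}$ is the sum of the maximal minors of $Z$ that use all of $I_a$, one row of $R_b$ for each $b\in B$, and one row of $L_b$ for each remaining $b$. In particular $\Delta_0>0$.

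Put $\lambda_b=(4m)^{-b}$ and let $\tau$ be large. Take $Z_j=(1,x_j,\dots,x_j^{k+m-1})$, where $x_j=j\tau^{\lambda_b}$ for $j\in R_b$. We place the $R_b$ consecutively at the end of $[n]$ and set $x_j=j$ for all other $j$. Put $t_N=1$ and
\[
t_b=\tau^{\theta_b-(k+m-1-b)\lambda_b},\qquad \tfrac32\lambda_{b+1}\leq\theta_b\leq m\lambda_{b+1}\qquad(0\leq b<N).
\]
Up to bounded factors, a minor of $Z$ with nodes $y_1>y_2>\cdots$ equals $\prod_iy_i^{k+m-i}$. Hence each term of \eqref{eq:Delta} is a power of $\tau$ up to bounded factors. Adding an element $b<a$ to $B$ changes the exponent by
\[
\#\{c<b\mid c\notin B\}\,\lambda_b+\theta_b-\Sigma,\qquad\text{where}\quad \Sigma=(m-1)\lambda_a+\sum_{c\in B,\ c>b}\lambda_c .
\]
If $b\leq a-2$, then $\Sigma<\frac54\lambda_{b+1}$, so the change is positive. Thus the dominant terms have $\{0,\dots,a-2\}\subset B$. For such $B$ and $b=a-1$, the change is $\theta_{a-1}-\Sigma$, and $2\lambda_a\leq\Sigma<m\lambda_a$.

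Consequently, for a fixed large $\tau$, the function $\Delta_a$ has sign $(-1)^{a-1}$ on the side $\theta_{a-1}=\frac32\lambda_a$ of the box, and sign $(-1)^a$ on the opposite side. These strict inequalities on compact sets persist for all nearby $Z$. By the Poincar\'e--Miranda theorem, $\Delta_1,\dots,\Delta_N$ have a common zero in the box.
\end{proof}

\subsection{Reflex corners}

Let $Z\in\mathcal O$ be generic. We apply Section \ref{sec:criterion} to $I_1,\dots,I_N$ and $\Gamma=\Gr(2,m+1)$. At the point of Lemma \ref{lem:exist}, choose real $2$-planes of relations $U_a\subset\R^{I_a}$ containing $P_a$. This gives a real point on a component $X$ of the smooth variety $X_Z$.

The nearby real points of $X$ are Zariski dense in $X$, and they still have strictly admissible relations. For $a=0$ this holds because $(z_j)_{j\in I_0}$ spans $Q$. By Lemma \ref{lem:generic}, one of these points lies over a $Y_0$ with the following property for each $a\geq1$. The vectors $(z_j)_{j\in I_a}$ span a hyperplane, any $m-1$ of them are independent, and the hyperplane contains no other $z_j$.

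\begin{proposition}\label{prop:odd}
The image of $X$ in $\Gr(k,k+m)$ is a face stratum of $\A$, of codimension $2N$.
\end{proposition}
\begin{proof}
Fix $a\geq1$. At $Y_0$, let $v\in Q^*$ vanish exactly on $I_a$ and satisfy $v_{j_a}>0$. We first determine its signs. The intervals $L_a$ and $R_a$ cut $v$ into three non-empty pieces $v^-,v^0,v^+$. The $m+1$ zeros come in blocks of even length, so \eqref{eq:var} gives $\var(v)\leq k-2=N-1$.

The piece $v^0$ is orthogonal to $P_{a+1},\dots,P_N$, so $\var(v^0)\geq N-a$ by Lemma \ref{lem:nested} and Theorem \ref{thm:GK}. Likewise, $(v^-,(-1)^{N-a+1}v^+)$ is orthogonal to the rows $P_0,\dots,P_{a-1}$ with the same change of signs. These span a totally non-negative $a$-plane, so $\var(v^-)+\var(v^+)\geq a-1$.

The lower bounds add up to $N-1$. Hence all three inequalities are equalities, and $v$ does not change sign across $L_a$ or across $R_a$. It is therefore positive next to $L_a$ and has sign $(-1)^{N-a}$ next to $R_a$. We conclude:
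\begin{equation}\label{eq:fill}
\text{a vector near $v$ with the signs of $P_a$ on $I_a$ has $\varb=k-2$.}
\end{equation}

Now let $Y$ vary near $Y_0$. Put $\zeta_j=z_j$ for $j\in L_a$, and $\zeta_j=(-1)^{N-a}z_j$ for $j\in R_a$. The non-negative linear dependences among the $\zeta_j$ modulo $z_{j_a}$ form a two-dimensional cone. Each of its generators $r,r'$ has exactly one zero entry, so they can be chosen as regular functions of $Y$. Define regular functions $f_a,f_a'$ by
\[
\sum_j r_j\zeta_j=f_a\,z_{j_a},\qquad \sum_j r'_j\zeta_j=f'_a\,z_{j_a}.
\]
Near $Y_0$, the projection identifies the scheme $X_Z$ with the zero scheme of all the $f_a$ and $f_a'$. Indeed, the equations modulo $z_{j_a}$ determine $U_a$, and the remaining equations are $f_a=f_a'=0$. By Lemma \ref{lem:generic}, these $2N$ functions have independent differentials.

If $\min(f_a,f_a')\leq0$, then one of the two displayed identities is an $a$-admissible relation. If this holds for all $a\geq1$, then $Y\in\A$ by Lemma \ref{lem:nested}.

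Suppose instead that $f_a,f_a'>0$ for some $a$. Then the $\zeta_j$ have no non-negative dependence, so some $v'\in Q^*$ of unit length is positive on all of them. It satisfies $v'(z_{j_a})>0$. At $Y_0$ the $\zeta_j$ have a strictly positive dependence. So every limit of $v'$ as $Y\to Y_0$ vanishes on $I_a$, and is a positive multiple of $v$. For $Y$ close to $Y_0$, \eqref{eq:fill} gives $\varb(v')<k$. By Theorem \ref{thm:GK}, $Y$ has no lift.

The second case of Lemma \ref{lem:corner} now applies.
\end{proof}

\section{Faces of the amplituhedron for even $m$}\label{sec:even}

In this section $m\geq6$ is even, $k=3N$ with $N\geq2$, $n\geq N(m+6)$, and $Z$ is any positive matrix. Let $I_1,\dots,I_N$ be consecutive intervals of length $m+6$. We label the elements of each interval in increasing order by
\[
a_1',\ b_1',\ b_2,\ a_2,\ a_2',\ b_2',\ b_3,\ a_3,\ a_3',\ b_3',\ \underbrace{*,\dots,*}_{m-6},\ b_1,\ a_1 .
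\]
The index $i$ is read modulo $3$. Each quadruple $T_i=\{b_i,a_i,a_i',b_i'\}$ is cyclically consecutive in its interval. Let $A_s\subset I_s$ consist of the six indices $a_i,a_i'$, and let $B_s=I_s\setminus A_s$. Then $B_s$ has $m$ elements and is a union of intervals of even length.

We think of a three-row matrix with non-negative minors as a convex polygon, a notion that is invariant under cyclic shifts. The cell of interest consists of the polygons in which the vertices $a_i$ and $a_i'$ coincide and lie on the edge $b_ib_i'$. We first study a degenerate point that has a unique lift. We then find a corner close to it, and finally identify the divisors meeting there.

\subsection{A point with a unique lift}

Let $u_1,u_2,u_3$ be the standard basis of $\R^3$. Let $D_0^s$ be the three-row matrix supported on $B_s$ with column $u_i$ at $b_i$ and $b_i'$. At the stars it has columns $(1-t)u_3+tu_1$, for increasing values $t\in(0,1)$. Stacking the $D_0^s$ gives a totally non-negative $k$-plane $C_0$. By Lemma \ref{lem:support}, it is the only lift of $Y_0=C_0Z$.

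We now fix $s$ and drop it from the notation. Let $C'$ be the span of the other blocks of $C_0$, and let $J$ be the set of their indices $b_1,b_2,b_3$. Put $O=[n]\setminus(I\cup J)$, and pick $o\in O$ adjacent to $I$.

Let $\mathcal C$ be the set of $x\in\R^O$ for which replacing the three rows $D_0$ of $C_0$ by the single row $x$ gives a matrix with non-negative maximal minors. This is a closed, pointed, convex cone, and it contains the basis vector at $o$. At $Y_0$, let $\bar z_j$ be the image of $z_j$ in $\bar Q=Q/\langle z_j\mid j\in B\rangle$. We write $x\bar z=\sum x_j\bar z_j$.

\begin{lemma}\label{lem:heptagon}
We have $\dim\bar Q=3$, and the ordered $3\times3$ minors of $(\bar z_j)_{j\in A\cup\{o\}}$ are non-zero and of one sign. For $x\in\mathcal C\setminus0$, the plane $\langle\bar z_{a_1},\bar z_{a_1'}\rangle$ strictly separates $x\bar z$ from $\bar z_{a_2}$ and $\bar z_{a_2'}$.
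\end{lemma}
\begin{proof}
By Lemma \ref{lem:support}, the relations on $B$ form the row space of $D_0$. Hence $\dim\bar Q=3$.

A non-zero dependence $c$ among the seven vectors gives an element of $\ker Z$ that agrees outside $B$ with $c+c'$ for some $c'\in C'$. Each of the other blocks adds at most three sign changes. So \eqref{eq:var} gives $k+m\leq m+\var(c)+3(N-1)$, that is, $\var(c)\geq3$. In particular any three of the vectors are independent, and Theorem \ref{thm:GK} gives the first claim.

Suppose that $x\bar z$ lies in the plane. We then obtain a non-zero element of $\ker Z$ with at most $m+2$ non-zero entries in $I$. Outside $I$, it lies in the totally non-negative $(k-2)$-plane $C'+\R x$. It has at most $(k-3)+(m+2)$ sign changes, contradicting \eqref{eq:var}. Since $\mathcal C\setminus0$ is connected, it remains to find the side on which $\bar z_o$ lies. This follows from the first claim.
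\end{proof}

It follows that for $Y$ near $Y_0$ the vectors $(z_j)_{j\in I}$ span $Q$. So the relations on $I$ form a space $U(Y)$ of dimension $6$. We choose the following two matrices as regular functions of $Y$:
\begin{itemize}
\item a $3\times I$ matrix $\kappa$ with rows in $U(Y)$, which at $Y_0$ completes $D_0$ to a basis;
\item an $O\times I$ matrix $\Lambda$ such that $x+x\Lambda$ is a relation for all $x\in\R^O$.
\end{itemize}
At $Y_0$, the rows of $\kappa|_A$ span the dependences among $(\bar z_j)_{j\in A}$. The orthogonal complement of a totally positive space is totally positive after alternating signs. Hence the columns can be written as
\[
\kappa_{a_i}=-\rho_i,\qquad\kappa_{a_i'}=\rho_i',
\]
where $\rho_1,\rho_1',\rho_2,\rho_2',\rho_3,\rho_3'$ is a strictly convex hexagon. After row operations on $\kappa$, we may assume that $\rho_i+\rho_i'=u_i$. The ordered minors of the hexagon are then positive. The form $\ell_i=\det(\rho_i,\,\cdot\,,\rho_i')$ vanishes on $\rho_i,\rho_i'$ and is negative on the other four vertices.

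\begin{lemma}\label{lem:hexagon}
The forms $\ell_1,\ell_2,\ell_3$ are independent. There are $q\in\R^3_{>0}$ and positive numbers $\alpha_i,\beta_i,\beta_i'$ such that every $3\times3$ matrix $\phi$ satisfies
\[
\sum_i\bigl(-\beta_i\,\ell_i(\phi\rho_i)+\beta_i'\,\ell_i(\phi\rho_i')+\alpha_i\det(u_i,\phi u_i,q)\bigr)=0 .
\]
\end{lemma}
\begin{proof}
Choose positive multiples $\hat u_i,\hat\ell_i$ of $u_i,\ell_i$ with $\hat\ell_i(\hat u_{i+1})=-1$ and $\hat\ell_i(\hat u_{i-1})=-r$, where $r>0$ does not depend on $i$. The matrix $(\hat\ell_i(\hat u_j))$ has determinant $-(1+r^3)\neq0$. Put
\[
q=\hat u_1+\hat u_2+\hat u_3,\qquad \tau_i=(1-r)\hat u_i+r\hat u_{i+1}-\hat u_{i-1},\qquad w_i=\frac{\det(\hat u_i,\,\cdot\,,q)}{\det(\hat u_1,\hat u_2,\hat u_3)} .
\]
Let $S$ be the shift $\hat u_i\mapsto\hat u_{i+1}$. Then $\sum\hat u_i\otimes w_i=S^{-1}-S$, and
\[
\sum\tau_i\otimes\hat\ell_i=-(1-r+rS-S^{-1})(S^{-1}+rS)=-(1-r+r^2)(S^{-1}-S).
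\]
Composing with $\phi$ and taking traces gives $\sum\hat\ell_i(\phi\tau_i)+(1-r+r^2)\sum w_i(\phi\hat u_i)=0$.

It remains to show that $\tau_i$ is a positive combination of $-\rho_i$ and $\rho_i'$. It lies in their span because $\hat\ell_i(\tau_i)=0$. It is also killed by $\hat\ell_1+\hat\ell_2+\hat\ell_3$, which is negative on $\rho_i$ and $\rho_i'$. So the two coefficients have the same sign. This sign is positive, because $w_i(\tau_i)=1+r>0$ and $w_i(\rho_i)<0<w_i(\rho_i')$.
\end{proof}

\subsection{A corner near this point}

For $\delta$ near $0$ and $\mu$ near $1$, define a $3\times I$ matrix $D=D(\delta,\mu)$ by
\[
D_{b_i}=u_i+\delta\rho_i,\qquad D_{b_i'}=u_i+\delta\rho_i',\qquad D_*=(1-t)D_{b_3'}+tD_{b_1}-\delta t(1-t)u_2 ,
\]
and by $D_{a_i}=D_{a_i'}=\delta^2u_i$, except that $D_{a_1}=\delta^2\mu u_1$. Then $D(0,\mu)=D_0$. For small $\delta>0$, the columns in $B$ form a strictly convex polygon, and the columns $a_i,a_i'$ lie inside its edge $b_ib_i'$.

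For a $3\times I$ matrix $e$, put $E=D+\delta^2e$. Let $G\in\R^9$ have the entries
\[
h_i=\frac{\det(E_{b_i},E_{a_i},E_{b_i'})}{2\delta^3},\qquad h_i'=\frac{\det(E_{b_i},E_{a_i'},E_{b_i'})}{2\delta^3},\qquad d_i=\frac{\det(E_{a_i},E_{a_i'},q)}{\delta^4}.
\]
These are polynomials in $(\delta,\mu,e)$ that vanish for $e=0$. At $(\delta,\mu)=(0,1)$ they equal $\ell_i(e_{a_i})$, $\ell_i(e_{a_i'})$ and $\det(u_i+e_{a_i},u_i+e_{a_i'},q)$. They have two further properties.
\begin{itemize}
\item[(G1)] If $\delta>0$, and $E$ is near $D_0$ and has non-negative minors, then $G\geq0$. For $d_i$, note that $q$ is a positive combination of $E_{b_1},E_{b_2},E_{b_3}$.
\item[(G2)] Fix a small $\delta>0$. If $G=0$ and $e$ is small enough, then $E_{a_i}$ and $E_{a_i'}$ are parallel and lie inside the edge $b_ib_i'$. Hence $E$ has non-negative minors.
\end{itemize}
Put $\Psi=\sum_i(\beta_ih_i+\beta_i'h_i'+\alpha_id_i)$. Let $\xi$ be its differential with respect to $e$ at $(\delta,\mu,e)=(0,1,0)$.

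\begin{lemma}\label{lem:fold}
Set $\delta=0$ and $Y=Y_0$, and substitute $e=\phi\kappa$ for a $3\times3$ matrix $\phi$.
\begin{enumerate}
\item The determinant of $\partial G/\partial\phi$ at $\phi=0$ is a non-zero multiple of $\mu-1$.
\item For $\mu=1$, the kernel of $\partial G/\partial\phi$ consists of the scalar matrices. The function $\Psi$ is critical at $\phi=0$, and its Hessian is negative on this kernel.
\item There is a non-zero bilinear form $\omega$ on $\R^3\times\bar Q$ such that $\xi(e)=\sum_{j\in I}\omega(e_j,\bar z_j)$ for every $3\times I$ matrix $e$. Moreover, $\xi((u_1\otimes x)\Lambda)<0$ for $x\in\mathcal C\setminus0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differentials of the $h_i$ and $h_i'$ vanish on $\phi$ exactly when $\phi$ preserves the three planes $\ker\ell_i$. This means that $\phi$ is diagonal in the basis dual to the $\ell_i$. Since $\ell_i(q)\neq0$, the differentials of $d_2$ and $d_3$ then vanish exactly when $u_2$ and $u_3$ are eigenvectors. As $\ell_j(u_i)\neq0$ for $j\neq i$, this means that $\phi$ is scalar. Only the differential of $d_1$ involves $\mu$. Its value on the identity is
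\[
\det(u_1,\rho_1+\mu\rho_1',q)=(\mu-1)\det(\rho_1,\rho_1',q).
\]
This proves the first claim and identifies the kernel.

Let $\mu=1$. The function $\Psi$ is critical by Lemma \ref{lem:hexagon}. For $\phi=\theta\cdot\mathrm{id}$ we have $h_i=h_i'=0$ and
\[
d_i=\det(u_i-\theta\rho_i,u_i+\theta\rho_i',q)=-\theta^2\det(\rho_i,\rho_i',q).
\]
Since $\det(\rho_i,\rho_i',q)>0$, the second claim follows.

The functional $\xi$ involves only the columns in $A$, and it kills every $\phi\kappa$. So it factors through $e\mapsto\sum e_j\otimes\bar z_j$, which defines $\omega$. Explicitly,
\[
\omega(\,\cdot\,,\bar z_{a_i})=\beta_i\ell_i-\alpha_i\det(u_i,\,\cdot\,,q),\qquad \omega(\,\cdot\,,\bar z_{a_i'})=\beta_i'\ell_i+\alpha_i\det(u_i,\,\cdot\,,q).
\]
Thus $\omega(u_1,\,\cdot\,)$ vanishes on $\bar z_{a_1}$ and $\bar z_{a_1'}$, and is negative on $\bar z_{a_2}+\bar z_{a_2'}$. Lemma \ref{lem:heptagon} gives $\xi((u_1\otimes x)\Lambda)=-\omega(u_1,x\bar z)<0$.
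\end{proof}

We now deform all blocks at once. Evaluate each $\kappa^s$ at the plane spanned by the rows of $D^1(\delta,\mu_1)Z,\dots,D^N(\delta,\mu_N)Z$. For $\delta=0$ this plane is $Y_0$. By Lemma \ref{lem:fold}(1) and the implicit function theorem, there are Nash functions $\mu_s(\delta)$, with $\mu_s(0)=1$, for which all $N$ Jacobians $\partial G^s/\partial\phi$ are singular at $\phi=0$. From now on we set $\mu_s=\mu_s(\delta)$.

In each $I_s$, choose $m$ indices whose vectors $z_j$ form a basis of $Q$ at $Y_0$. Let $p^s$ be a $3\times I_s$ matrix supported on them, and put $p=(p^1,\dots,p^N)$. Let $Y(\delta,p)$ be the span of the rows of all the matrices $(D^s+\delta^2p^s)Z$. For a fixed small $\delta>0$, the $km$ entries of $p$ are local coordinates on $\Gr(k,k+m)$.

Returning to block $s$, substitute
\begin{equation}\label{eq:e}
e=p^s+\phi\kappa+M\Lambda
\end{equation}
into $G$. Here $M$ is a $3\times O$ matrix, and $\kappa,\Lambda$ are evaluated at $Y(\delta,p)$. By Lemma \ref{lem:fold}(2), the only linear dependence among the differentials in $\phi$ of the entries of $G$ at the origin is given by $\Psi$. So any eight of these differentials are independent. We may therefore replace $\phi$ by the coordinates $\theta=\frac13\operatorname{tr}\phi$ and $\gamma\in\R^8$, where $\gamma$ consists of eight entries of $G$.

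At the origin, $\Psi(\theta,\gamma,M,\delta,p)$ satisfies $\partial_\theta\Psi=0$, $\partial_\gamma\Psi=0$ and $\partial^2_\theta\Psi<0$. Hence
\[
f_s(\delta,p)=\max_{\theta\text{ near }0}\Psi(\theta,0,0,\delta,p)
\]
is a Nash function. The choice of $\mu_s(\delta)$ makes $\theta=0$ critical when $p=0$, so $f_s(\delta,0)=0$. The function $f_s(0,p)$ depends only on $p^s$. Its differential at $0$ is $\xi(p^s)$, which is non-zero by Lemma \ref{lem:fold}(3). So for small $\delta$, the functions $f_1,\dots,f_N$ have independent differentials in $p$ at $p=0$.

\begin{proposition}\label{prop:corner}
Fix a sufficiently small $\delta>0$. For $p$ near $0$, we have $Y(\delta,p)\in\A$ if and only if $f_s(\delta,p)\geq0$ for all $s$.
\end{proposition}
\begin{proof}
If $f_s\geq0$, then $\Psi(\theta,0,0,\delta,p)$ has a zero $\theta$ that tends to $0$ with $p$. There $G=0$ and $M=0$. By (G2), the rows of $E$ span a totally non-negative $3$-plane of relations on $I_s$. If this holds for all $s$, the sum of these planes is a lift.

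Suppose that the converse fails for arbitrarily small $\delta$. Then there are an index $s$ and a sequence $(\delta,p)\to0$ with $\delta>0$ such that $f_s(\delta,p)<0$ and $Y(\delta,p)$ has a lift $C$. We pass to subsequences freely. Since $C_0$ is the only lift of $Y_0$, compactness gives $C\to C_0$.

The vectors of $C$ vanishing on $J$ form a $3$-plane of relations, which tends to the row space of $D_0$. So it has a basis whose restrictions to $I$ and $O$ are $E=D+\delta^2e$ and $\delta^2M$, with $e$ as in \eqref{eq:e} and $\delta^2(\phi,M)\to0$. The minors of $C$ containing $J$ show that this basis has non-negative minors after changing the signs of some columns in $O$. In particular $G\geq0$ by (G1).

\emph{Step 1: limiting columns.} Let $y$ be a column lying cyclically between $b_i$ and $b_i'$. Thus its index is $a_i$ or $a_i'$, or lies in $O$ when $i=1$. For $j\neq i$, the determinants $\det(E_{b_i},y,E_{b_j})$ and $\det(y,E_{b_i'},E_{b_j})$ have the same weak sign. Both $E_{b_i}$ and $E_{b_i'}$ tend to $u_i$. Hence any limit $y_\infty$ of multiples of $y$ satisfies $\det(u_i,y_\infty,u_j)=0$ for both $j\neq i$. So $y_\infty\in\R u_i$.

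\emph{Step 2: every limit of $M/|M|$ equals $u_1\otimes x$ with $x\in\mathcal C$.} By Step 1 we only need to show $x\in\mathcal C$. Consider the $(k-2)$-plane of vectors in $C$ that vanish at the indices $b_2,b_3$ of $I$. It has a basis consisting of vectors that tend to the rows of $C'$, and one further vector $c$. We take $c$ to tend to the first row of $D_0$, to vanish on $J$, and to equal $\delta^2|M|(x+o(1))$ on $O$. Place $c$ in the position of block $s$.

No index of $\{b_1\}\cup([n]\setminus I)$ lies between $b_2$ and $b_3$. So the maximal minors on these columns have a common weak sign. The minor on $\{b_1\}\cup J$ tends to $1$, so they are non-negative. Dividing the minors on $[n]\setminus I$ by $\delta^2|M|$ and taking limits gives $x\in\mathcal C$.

\emph{Step 3: $(\phi,M)\to0$.} Otherwise we may assume that $r=|\phi|+|M|$ is bounded below and that $1/r$ converges. By Step 2, we may also assume $(\phi,M)/r\to(\phi_\infty,u_1\otimes x)\neq0$ with $x\in\mathcal C$. Put $e_\infty=\phi_\infty\kappa+(u_1\otimes x)\Lambda$, evaluated at $Y_0$. Step 1, applied to $E/(\delta^2r)$, shows that the columns $a_i,a_i'$ of $e_\infty$ lie in $\R u_i$.

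The rows of $(e_\infty,u_1\otimes x)$ are relations at $Y_0$. The $i$-th row is therefore a dependence among $\bar z_{a_i}$, $\bar z_{a_i'}$ and, for $i=1$, the vector $x\bar z$. Lemma \ref{lem:heptagon} forces $x=0$ and $e_\infty|_A=0$. Since $\kappa|_A$ has rank $3$, we get $\phi_\infty=0$, a contradiction.

\emph{Step 4: conclusion.} By Step 3 the coordinates $(\theta,\gamma)$ are available, and all variables tend to zero. Thus
\[
\Psi\leq f_s(\delta,p)+\xi(M\Lambda)+o(|\gamma|+|M|).
\]
For some constant $\varepsilon>0$ we have $\Psi\geq\varepsilon|\gamma|$, because $G\geq0$. By Step 2 and Lemma \ref{lem:fold}(3), we may also assume $\xi(M\Lambda)\leq-\varepsilon|M|$. Hence $f_s(\delta,p)\geq0$ eventually, a contradiction.
\end{proof}

\subsection{The branch divisor}

We now describe the hypersurfaces $f_s=0$ algebraically. We use Brion's theorem that an irreducible subvariety of a complex flag variety has rational singularities if its class is a sum of distinct Schubert classes \cite{Bri01}, \cite[Theorem 1 and Remark 3.3]{Bri03}.

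Consider two three-dimensional spaces with three complete flags in each. Asking a linear map $\psi$ between them to map the $i$-th flag into the $i$-th flag, for $i=1,2,3$, imposes nine linear conditions on nine unknowns. Let $R_0\subset(\mathrm{Fl}_3)^6$ be the zero scheme of their determinant.

Write $\mathsf f_1,\mathsf f_2,\mathsf f_3$ for the first Chern classes of the duals of the successive quotients of the $i$-th flag in the source. Write $\mathsf f_4,\mathsf f_5,\mathsf f_6$ for those in the target. The determinant has class
\begin{equation}\label{eq:R}
\sum_i\bigl[(\mathsf f_1-\mathsf f_5)+(\mathsf f_1-\mathsf f_6)+(\mathsf f_2-\mathsf f_6)-(\mathsf f_1+\mathsf f_2+\mathsf f_3-\mathsf f_4-\mathsf f_5-\mathsf f_6)\bigr]=\sum_i(\mathsf f_1-\mathsf f_3+\mathsf f_4-\mathsf f_6).
\end{equation}
This is the sum of the twelve Schubert divisor classes.

\begin{lemma}\label{lem:R0}
The scheme $R_0$ is a prime divisor with rational singularities.
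\end{lemma}
\begin{proof}
The determinant is not identically zero: the proof of Lemma \ref{lem:fold}(1) with $\mu\neq1$ exhibits flags for which $\psi=0$ is the only solution. A general triple of flags has trivial stabilizer in $\mathrm{PGL}_3$. So the pairs of projectively equivalent triples have as closure an irreducible variety $R_1\subset R_0$ of dimension $9+8$, which is a divisor.

The divisor $R_1$ is invariant under permuting $i$, exchanging the two triples, and duality. These symmetries act transitively on the twelve Schubert divisor classes. Hence the class of $R_1$ is a positive integer multiple of \eqref{eq:R}, and therefore $R_0=R_1$. Now apply Brion's theorem.
\end{proof}

\begin{proposition}\label{prop:branch}
There is an irreducible hypersurface in $\Gr(6,m+6)$ with the following two properties. It contains $U_s(Y(\delta,p))$ whenever $p$ is near $0$ and $f_s(\delta,p)=0$. It has a resolution $\Gamma$ on which $K_\Gamma+m\eta$ has a non-zero section.
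\end{proposition}
\begin{proof}
A point $U\in\Gr(6,\C^I)$ is the same as a surjection $y\colon\C^I\to U^*\cong\C^6$ up to $\mathrm{GL}_6$. Let $\mathcal I$ be the projective variety parametrizing $U$ together with the following data:
\begin{itemize}
\item a $3$-plane $L\subset U^*$, and three complete flags $F^i_\bullet$ in $U^*$ with $F_3^i=L$;
\item complete flags $P^i_\bullet$ in $\C^{T_i}$ with $P^i_1\subset\C^{\{a_i,a_i'\}}\subset P_3^i$.
\end{itemize}
We require $y$ to map $P^i_1,P^i_2,P^i_3,P^i_4$ into $F^i_1,F^i_2,F^i_4,F^i_5$, respectively. The flags $P^i_\bullet$ form a $\mathbb P^1$-bundle over $\mathbb P^1\times\mathbb P^1$, and the conditions on $y$ are linear. So $\mathcal I$ is the free quotient by $\mathrm{GL}_6$ of an open subset of a vector bundle over a smooth irreducible base. It is smooth and irreducible of dimension $6m$.

Let $\pi\colon\mathcal I\to\Gr(6,\C^I)$ be the projection. Let $\mathcal I^\circ$ be the open set where, for all $i$, the map $y$ is injective on $\C^{T_i}$ and
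\[
\dim L\cap y(\C^{\{a_i,a_i'\}})=1,\qquad\dim L\cap y(\C^{T_i})=2 .
\]
On $\mathcal I^\circ$ all flags are determined by $(U,L)$. There the fibre of $\pi$ is the intersection of three Schubert varieties of class $\sigma_{2,1}$ in $\Gr(3,U^*)$, at smooth points of each. Since $\sigma_{2,1}^3=2$, the map $\pi$ has degree two.

The tangent space to such a fibre consists of the maps $\psi\colon L\to U^*/L$ with $\psi(F^i_1)\subset F_4^i/L$ and $\psi(F_2^i)\subset F_5^i/L$. Let $R\subset\mathcal I$ be the divisor obtained from $R_0$ using the flags in $L$ and in $U^*/L$. By Lemma \ref{lem:R0} and the bundle structure, $R$ is prime, has rational singularities, and meets $\mathcal I^\circ$. Inside $\mathcal I^\circ$ it is the ramification locus of $\pi$.

Now suppose $f_s(\delta,p)=0$, and let $E$ be the solution of $G=0$ from the proof of Proposition \ref{prop:corner}. Take $U=U_s(Y(\delta,p))$, and let $L$ be the annihilator of the row space of $E$. The columns of $E$ have one dependence on $\{a_i,a_i'\}$ and two on $T_i$. For small $\delta$ and then small $p$, the latter plane of dependences is close to $\R^{\{a_i,a_i'\}}$, on which $\kappa$ is injective. Hence $(U,L)\in\mathcal I^\circ$.

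The matrix $\phi$ is a chart on $\Gr(3,U)$. The functions $h_i,h_i',d_i$ have independent differentials and are local equations of the $i$-th Schubert variety. So the fibre of $\pi$ is locally defined by $\Psi(\theta,0,0,\delta,p)=0$, which is a double point. Thus $(U,L)$ lies on $R$ and is isolated in its fibre. It follows that $\pi(R)$ is a hypersurface. Since $\pi$ has degree two and ramifies along $R$, the map $R\to\pi(R)$ is birational.

It remains to compute the canonical class. Let $\mathsf p_j=c_1((P^i_j/P^i_{j-1})^*)$. For each $i$ we have $\sum_j\mathsf p_j=0$ and $\sum_j\mathsf f_j=-\eta$. The contributions to $K_{\mathcal I}+R$ for a fixed $i$ are as follows.
\[
\begin{array}{ll}
\text{one third of the choice of }L & -\mathsf f_1-\mathsf f_2-\mathsf f_3+\mathsf f_4+\mathsf f_5+\mathsf f_6\\
\text{the flag }F^i_\bullet & -2\mathsf f_1+2\mathsf f_3-2\mathsf f_4+2\mathsf f_6\\
\text{the flag }P^i_\bullet & -2\mathsf p_1-\mathsf p_2+\mathsf p_3+2\mathsf p_4\\
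\text{the map $y$ on }\C^{T_i} & 4\mathsf f_1+3\mathsf f_2+2\mathsf f_3+2\mathsf f_4+\mathsf f_5-\mathsf p_1-2\mathsf p_2-4\mathsf p_3-5\mathsf p_4\\
\text{the class \eqref{eq:R}} & \mathsf f_1-\mathsf f_3+\mathsf f_4-\mathsf f_6
\end{array}
\]
They add up to $2\sum\mathsf f_j-3\sum\mathsf p_j=-2\eta$. Each of the remaining $m-6$ columns of $y$ contributes $-\eta$. Hence $K_{\mathcal I}+R=-m\eta$, and $\omega_R\cong\mathcal O_R(-m\eta)$.

Let $\nu\colon\Gamma\to R$ be a resolution. Rational singularities give $\nu_*\omega_\Gamma=\omega_R$, so $K_\Gamma+m\eta$ has a non-zero section.
\end{proof}

\section{The conjecture fails for $m\notin\{1,2,4\}$}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Even $m$.} Let $N\geq m/3$, $k=3N$ and $n-k\geq N(m+3)$, and let $Z$ be generic. By Proposition \ref{prop:corner} and Lemma \ref{lem:corner}, the Zariski closure $V$ of the germ $\{f_1=\dots=f_N=0\}$ is a face stratum of codimension $N$.

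Take $\Gamma$ from Proposition \ref{prop:branch} and $r=6$. Then $V$ lies in the image of $X_Z$, which has pure dimension $km-N$. So $V$ is the image of a component $X$, and Theorem \ref{thm:A} gives
\[
K_X=(3N-m)H+\sum_s(K_\Gamma+m\eta)_s .
\]
By Lemma \ref{lem:generic}, the sections from Proposition \ref{prop:branch} do not vanish identically on $X$. Hence $p_g(V)>0$. If $3N>m$, then $K_X$ is big, so $V$ is of general type.

\emph{Odd $m$.} Let $N=cm$ with $c\geq m+1$, $k=N+1$ and $n-k\geq k(m+1)$, and let $Z\in\mathcal O$ be generic. Let $X\to V$ be as in Proposition \ref{prop:odd}. Here $r=2$ and $K_\Gamma=-(m+1)\eta$, so Theorem \ref{thm:A} gives
\[
K_X=(N-m-1)H-\sum_{a=1}^N\eta_a .
\]
The map $\C^{I_a}/U_a\to Q$ has source of rank $m-1$ and determinant class $\eta_a$. Its top exterior power is a section $v_a$ of $Q^*(H-\eta_a)$. At a general point, $v_a$ is an equation of the hyperplane spanned by $(z_j)_{j\in I_a}$.

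Split $[N]$ into $c$ groups of size $m$. The wedge product of the $v_a$ in one group is a section of $(m-1)H-\sum\eta_a$, with the sum taken over that group. At a general point of $\mathcal X$ the hyperplanes are in general position. By Lemma \ref{lem:generic}, none of these $c$ sections vanishes identically on $X$. Their product is a non-zero section of
\[
(N-c)H-\sum_{a=1}^N\eta_a=K_X-(c-m-1)H .
\]
Hence $p_g(V)>0$, and $V$ is of general type if $c>m+1$.

\emph{Larger $k$.} Take $N=\lceil m/3\rceil$ or $c=m+1$, respectively, or one more to obtain general type. Lemma \ref{lem:contract} carries the face stratum $V$ from $(n,k)$ to $(n+1,k+1)$. The map $Z\mapsto Z'$ is rational and surjective on positive matrices. So the preimage of a generic set is generic, and the preimage of a non-empty open set has non-empty interior. Induction on $k$ and Lemma \ref{lem:pg} complete the proof.
\end{proof}

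\begin{remark}
For $m=2$, the proof in \cite{KPS} removes the residual arrangement, which accounts for all of the genus. Our stratum $V$ is the Zariski closure of a face. It therefore survives, with the same geometric genus, when subvarieties disjoint from the amplituhedron are removed or blown up. We do not claim that the bounds on $k$ and $n$ are optimal. For odd $m$, we have not determined whether the failure extends from an open set to all generic $Z$.
\end{remark}

\end{document}
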